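\documentclass[prd,aps,a4paper,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\title{Radiation-reaction driven dynamics at the fourth-and-a-half post-Newtonian order in different gauges: removal of the recoil term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the fourth-and-a-half post-Newtonian (4.5PN) order the relative acceleration of a compact binary in the center-of-mass frame depends on the linear momentum radiated during the whole past. This obstructs the extension beyond 3.5PN of the correspondence between the harmonic-coordinate equations of motion and Hamiltonian descriptions with a local radiation-reaction force. We show that the entire recoil correction is a reparametrization of time along the orbit, and we give the new time in closed form. We then derive the map from harmonic to Arnowitt-Deser-Misner and Effective-One-Body coordinates through 4.5PN, for an arbitrary radiation-reaction gauge. It follows that the local Effective-One-Body forces built by the balance method, supplemented by the 4PN tail, reproduce the complete 4.5PN dynamics. The mechanism is Poincar\'e invariance. At linear order in radiation reaction we prove, to all PN orders, that the motion in the instantaneous rest frame contains no recoil integral and obeys the usual center-of-mass balance laws. For Lorentz-invariant equations of motion the decoupling holds nonlinearly. Finally, we give the recoil correction to the 4.5PN orbit for any eccentricity, and the recoil displacement at the 5.5PN order.
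\end{abstract}

\maketitle

\section{Introduction}

Waveform models for compact binaries rest on equations of motion which contain a radiation-reaction (rr) force from the 2.5 post-Newtonian (PN) order on (see Ref.~\cite{LRR} for a review). This force has been derived from the field equations at 2.5PN \cite{DD}, at 3.5PN \cite{JS,PW,NB}, and at 4PN, where tails enter \cite{tail}. The 4.5PN term is now known in extended Burke-Thorne coordinates \cite{BFT} and in harmonic coordinates \cite{BFST}.

A second route is the balance method of Iyer and Will (IW) \cite{IW}. One postulates a local force in the center-of-mass (cm) frame and requires the losses of energy and angular momentum to match the fluxes at infinity, up to Schott terms. The parameters left free correspond to changes of coordinates. Gopakumar, Iyer and Iyer (GII) \cite{GII} carried the method to 4.5PN. Bini and Damour (BD) \cite{BD} gave it a Hamiltonian form, which underlies the Effective-One-Body (EOB) \cite{EOB} forces used for eccentric binaries \cite{Khalil,Gamboa}.

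Bini, Geralico and Rufrano Aliberti (BGR) \cite{BGR} recently connected the two routes at 3.5PN. They translated the harmonic-coordinate losses into a Hamiltonian force, found the maps to Arnowitt-Deser-Misner (ADM) and EOB coordinates by fitting an ansatz, and used these maps to transfer the known orbit. They left higher orders, with their nonlocal effects, to future work.

The next step meets an obstacle. Blanchet, Faye and Trestini \cite{BFT} showed that the 4.5PN relative acceleration in the cm frame contains the time integral of the linear momentum flux. They concluded that the cm equations cannot be made local in any coordinate system, in conflict with the basic hypothesis of GII. The same hypothesis is made in the EOB constructions. The conclusion is restated in Refs.~\cite{BFST,orbit}, and Ref.~\cite{orbit} computes the effect of the recoil term on the harmonic-coordinate orbit by variation of constants. To our knowledge no relation between this dynamics and a local 4.5PN Hamiltonian force has been given.

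The aim of this paper is to provide that relation. The equations of Refs.~\cite{BFT,BFST} are correct in their frame, which is inertial. We show that their nonlocality describes the motion of the binary's rest frame, and that it can be separated from the internal motion. The results are the following.
\begin{enumerate}
\item Through 4.5PN the orbit is a solution of the GII equations (with the tail added), read with the clock \eqref{tau}.
\item At linear order in the rr force, and to all PN orders, the rest-frame separation obeys the equation \eqref{reduced}, which has no recoil integral and satisfies the standard cm balance laws. For Lorentz-invariant equations the decoupling holds to all orders in the rr force and in the recoil velocity (Sec.~\ref{sec:exact}).
\item Equation \eqref{map} relates the complete 4.5PN harmonic orbit to the solution of Hamilton's equations, in ADM or EOB coordinates, with any local force of the usual polynomial form that satisfies the balance equations. No ansatz has to be fitted.
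\item The recoil correction to the orbit is given by Eq.~\eqref{tauKepler} at 4.5PN, and the 5.5PN recoil displacement by Eq.~\eqref{x55}.
\end{enumerate}

We use two classical tools: the formulation of Lorentz invariance for instantaneous equations of motion due to Currie and Hill \cite{Currie,Hill}, and reduction by a symmetry group followed by reconstruction of the group motion \cite{MR}. That the residual freedom of the balance method is a coordinate freedom was shown through 4.5PN in Refs.~\cite{IW,GII}; Sec.~\ref{sec:gauge} puts this fact in the form needed here. Tails are not removed by our transformation.

We set $G=1$ and $m_1+m_2=1$, and write $\eta=1/c$. All statements refer to formal expansions in $\eta$.

\section{CM relative 4.5PN dynamics}

The two nonspinning bodies have positions $\bm y_a$ and velocities $\bm v_a$, collectively denoted by $z$. We put $\nu=m_1m_2$, $\Delta=m_1-m_2$, $\bm x=\bm y_1-\bm y_2=r\bm n$, $\bm v=\bm v_1-\bm v_2$ and $u=1/r$.

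\subsection{Conservative sector}

Let $\bm A_a(z)$ be the instantaneous conservative accelerations, and let $Z_0=\sum_a(\bm v_a\cdot\partial_{\bm y_a}+\bm A_a\cdot\partial_{\bm v_a})$ be the derivative along the motion. A translation by $\bm W$ acts as $T_W=\bm W\cdot(\partial_{\bm y_1}+\partial_{\bm y_2})$. A boost of velocity $\bm U$ acts on data at $t=0$ as the vector field $B_U$ given by
\beq
\label{boost}
B_U\bm y_a=-\eta^2(\bm U\cdot\bm y_a)\bm v_a\,,\qquad
B_U\bm v_a=\bm U-\eta^2\left[(\bm U\cdot\bm v_a)\bm v_a+(\bm U\cdot\bm y_a)\bm A_a\right].
\eeq
Invariance under these transformations is expressed by \cite{Currie,Hill}
\beq
\label{comm}
[Z_0,T_W]=0\,,\qquad [Z_0,B_U]=-T_U\,.
\eeq
The Noether charges are the total energy $\mathcal E$, the momentum $\bm P$, the angular momentum $\bm J$ and the mass moment $\bm G$, with $Z_0\bm G=\bm P$. Setting $\cM=\eta^2\mathcal E$, they transform as
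\bea
\label{charges}
T_W(\mathcal E,\bm P,\bm J,\bm G)&=&(0,\,0,\,\bm W\times\bm P,\,\cM\bm W)\,,\nonumber\\
B_U(\mathcal E,\bm P,\bm J,\bm G)&=&(\bm U\cdot\bm P,\,\cM\bm U,\,\bm G\times\bm U,\,\eta^2\bm U\times\bm J)\,.
\eea
The harmonic-coordinate dynamics is known to have this structure through 4PN \cite{ABF,BBFM}.

When $\bm P=\bm G=0$ one has \cite{LRR}
\beq
\label{w}
\bm y_1=m_2\bm x+\bm w\,,\qquad \bm y_2=-m_1\bm x+\bm w\,,\qquad
\bm w=\tfrac12\eta^2\nu\Delta(v^2-u)\,\bm x+O(\eta^4)\,.
\eeq
We denote by $\bm a_{\rm cons}(\bm x,\bm v)$ the corresponding relative acceleration and by $D$ the derivative along this motion. The relative energy and angular momentum per unit reduced mass are $E$ and $L$. Equations \eqref{boost} and \eqref{w} give, to all orders,
\beq
\label{b}
B_U\bm x\equiv U^k\bm b_k\,,\qquad \bm b_k=\eta^2\left(\Delta\,x^k\bm v-x^kD\bm w-w^k\bm v\right).
\eeq

\subsection{Radiative sector}

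Let $Z=Z_0+Z_{\rm rr}$ include the instantaneous rr accelerations. In a general frame the balance laws read
\beq
\label{balgen}
Z\mathcal E^*=-\Phi_E\,,\qquad Z\bm J^*=-\bm\Phi_J\,,\qquad Z\bm P^*=-\bm\Phi_P\,,\qquad Z\bm G^*=\bm P^*-\bm\Phi_G\,,
\eeq
where a star means that a local Schott term has been added. They were proved through 4.5PN in Refs.~\cite{BFT,BFST}. The cm frame of matter plus radiation is defined by
\beq
\label{cm}
\bm P^*=-\bm\Pi\,,\qquad \bm G^*=-\int_{-\infty}^tdt'\,(\bm\Pi+\bm\Phi_G)\,,\qquad \bm\Pi=\int_{-\infty}^tdt'\,\bm\Phi_P\,.
\eeq
We define the velocity
\beq
\label{V}
\bm V=\frac{Z\bm G^*}{\cM}=-\frac{\bm\Pi+\bm\Phi_G}{\cM}\,.
\eeq
With $K=\frac{8}{105}\eta^7\nu^2\Delta$, the leading fluxes are (Eqs.~(2.10) of Ref.~\cite{orbit})
\bea
\label{fluxes}
\bm\Phi_P&=&Ku^4\left[\dot r\,\bm n\,(55v^2-45\dot r^2+12u)-\bm v\,(50v^2-38\dot r^2+8u)\right],\nonumber\\
\bm\Phi_G&=&-Ku^2\left[\bm n\,(12v^4-18v^2\dot r^2+56uv^2-34u\dot r^2)-\dot r\,\bm v\,(45v^2-45\dot r^2+10u)\right].
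\eea

The complete relative acceleration in harmonic coordinates is \cite{BFT,BFST}
\bea
\label{eom}
\ddot{\bm x}_h&=&\bm a_{\rm cons}+\bm a_{\rm tail}+\bm a_{\rm GII}+\delta\bm a+O(\eta^{10})\,,\\
\label{da}
\delta\bm a&=&\eta^2\Delta\left\{(\dot{\bm V}\cdot\bm v)\,\bm v-u^2\left[2(\bm V\cdot\bm v)\,\bm n+(\bm V\cdot\bm n)\,\bm v\right]\right\}
\eea
(see Eqs.~(2.11) and (2.12) of Ref.~\cite{orbit}). Here $\bm a_{\rm tail}=O(\eta^8)$ contains both the conservative and the dissipative tail. The term $\bm a_{\rm GII}$ is the local acceleration of Ref.~\cite{GII}, with its twenty parameters set to the harmonic values of Ref.~\cite{BFST}. It satisfies the cm balance equations with the standard fluxes and with local Schott terms, which we call $E^h_{\rm Schott}$ and $J^h_{\rm Schott}$. The term $\delta\bm a=O(\eta^9)$ is the correction to GII.

\section{Removing the recoil term}

\subsection{The 4.5PN order}
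\label{sec:clock}

Let $\bm x_{\rm loc}$ solve Eq.~\eqref{eom} without $\delta\bm a$, and consider
\beq
\label{retime}
\bm x_h(t)=\bm x_{\rm loc}\big(t+\tau(t)\big)\,,\qquad \tau=O(\eta^9)\,.
\eeq
Then $\ddot{\bm x}_h=(1+\dot\tau)^2\bm x_{\rm loc}''+\ddot\tau\,\bm x_{\rm loc}'$. The acceleration depends on velocities and on the past only from $O(\eta^2)$ on. Hence the reparametrization adds to it the terms $\ddot\tau\,\bm v-2\dot\tau\,u^2\bm n+O(\eta^{11})$. We choose
\beq
\label{taudot}
\dot\tau=\eta^2\Delta\,\bm V\cdot\bm v\,,\qquad\hbox{so that}\qquad
\ddot\tau=\eta^2\Delta\left(\dot{\bm V}\cdot\bm v-u^2\,\bm V\cdot\bm n\right).
\eeq
The added terms are then exactly $\delta\bm a$. Therefore Eq.~\eqref{retime} solves Eq.~\eqref{eom}. Every solution is obtained in this way, since the reparametrization is invertible.

Equation \eqref{taudot} can be integrated without knowing the orbit. From Eq.~\eqref{V},
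\beq
\bm V\cdot\bm v=-\frac{d}{dt}(\bm\Pi\cdot\bm x)+\bm x\cdot\bm\Phi_P-\bm v\cdot\bm\Phi_G\,.
\eeq
Inserting Eqs.~\eqref{fluxes}, and then $v^2=2E+2u$ and $\dot r^2=v^2-L^2u^2$, we find
\bea
\bm x\cdot\bm\Phi_P-\bm v\cdot\bm\Phi_G&=&K\dot r\,u^2\left[-33v^4+27v^2\dot r^2+51uv^2-41u\dot r^2+4u^2\right]\nonumber\\
&=&K\dot u\left[24E^2+28Eu+54EL^2u^2+13L^2u^3\right].
\eea
This is a total derivative, so that
\beq
\label{tau}
\boxed{\;\tau=-\eta^2\Delta\,\bm\Pi\cdot\bm x+\frac{8}{105}\,\eta^9\nu^2\Delta^2\left(24E^2u+14Eu^2+18EL^2u^3+\frac{13}{4}L^2u^4\right).\;}
\eeq

The curves traced by $\bm x_h$ and $\bm x_{\rm loc}$ in space are the same. In particular $\delta\bm a$ changes neither the distances and directions of successive periastra nor the deflection angle of the relative velocity.

\subsection{All PN orders}
\label{sec:linear}

We now derive the general mechanism, using only Eqs.~\eqref{comm}, \eqref{charges} and \eqref{balgen}. We work at linear order in $Z_{\rm rr}$, at any PN order at which these equations hold. The rr part itself need not be Lorentz invariant.

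Put $\bm N=Z\bm G^*$ and define the surface
\beq
\label{Sigma}
\Sigma=\{z:\ \bm G^*=0,\ \bm N=0\}\,.
\eeq
At Newtonian order these are the usual cm conditions, so $\Sigma$ is parametrized by $(\bm x,\bm v)$. Let $\bm a_\Sigma(\bm x,\bm v)$ be the total relative acceleration restricted to $\Sigma$. It is a local function.

By Eq.~\eqref{cm} the true motion stays within a first-order distance of $\Sigma$. Introduce $\bm X=(\bm G^*-\eta^2\bm V\times\bm J)/\cM$, and define $\bar z(t)$ by requiring, for every function $g$,
\beq
\label{zbar}
g(\bar z)=g(z)-T_Xg-B_Vg\,.
\eeq
Equations \eqref{charges} give $\bm N(\bar z)=\bm N-\cM\bm V=0$ and $\bm G^*(\bar z)=\bm G^*-\cM\bm X-\eta^2\bm V\times\bm J=0$. Thus $\bar z$ lies on $\Sigma$. It is the state of the binary in its instantaneous rest frame.

We differentiate Eq.~\eqref{zbar} and use Eq.~\eqref{comm} to commute $Z_0$ through $T_X$ and $B_V$:
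\bea
\label{flow}
\frac{d}{dt}g(\bar z)&=&Zg-(T_X+B_V)Z_0g+T_Vg-(T_{\dot X}+B_{\dot V})g\nonumber\\
&=&\left[(Z-T_W-B_U)g\right](\bar z)\,,
\eea
where
\beq
\label{UW}
\bm U=\dot{\bm V}=-\frac{\bm\Phi_P+D\bm\Phi_G}{\cM}\,,\qquad
\bm W=\dot{\bm X}-\bm V=-\frac{\eta^2}{\cM}\,\bm U\times\bm J\,.
\eeq
Both $\bm U$ and $\bm W$ are local. The recoil integrals have dropped out.

Take $g=\bm x$ and $g=\bm v$ in Eq.~\eqref{flow}. Since $T_U\bm x=0$, Eq.~\eqref{comm} implies $B_U\bm v=U^kD\bm b_k$. We obtain
\beq
\dot{\bar{\bm x}}=\bar{\bm v}-U^k\bm b_k\,,\qquad
\dot{\bar{\bm v}}=\bm a_\Sigma(\bar{\bm x},\bar{\bm v})-U^kD\bm b_k\,.
\eeq
Eliminating $\bar{\bm v}$ gives the closed local equation
\beq
\label{reduced}
\ddot{\bar{\bm x}}=\bm a_\Sigma(\bar{\bm x},\dot{\bar{\bm x}})+U^k\left[(\bm b_k\cdot\partial_{\bm v})\bm a_{\rm cons}-2D\bm b_k\right]-(DU^k)\,\bm b_k\,.
\eeq
The separation in the inertial frame is
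\beq
\label{xxbar}
\bm x=\bar{\bm x}+V^k\bm b_k\,.
\eeq

Next take $g=\mathcal E^*$ and $g=\bm J^*$. By Eqs.~\eqref{charges} the contributions of $T_W$ and $B_U$ are proportional to $\bm P$ or $\bm G$ times a first-order quantity, and so are of second order. Therefore
\beq
\label{balrest}
\frac{d}{dt}\mathcal E^*(\bar z)=-\Phi_E\,,\qquad \frac{d}{dt}\bm J^*(\bar z)=-\bm\Phi_J\,.
\eeq
The fluxes here are evaluated on the conservative cm motion. The quantities $\mathcal E^*(\bar z)$ and $\bm J^*(\bar z)$ are the conservative cm charges of $(\bar{\bm x},\dot{\bar{\bm x}})$ plus local first-order terms. The hypotheses of the balance method thus hold for $\bar{\bm x}$ at every PN order, as far as recoil is concerned.

As a check we recover the nonlocal term. Differentiating Eq.~\eqref{xxbar} twice and using Eq.~\eqref{reduced}, all terms containing $\bm U$ cancel, and
\beq
\ddot{\bm x}=\bm a_\Sigma(\bm x,\dot{\bm x})+V^k\left[D^2\bm b_k-(\bm b_k\cdot\partial_{\bm x}+D\bm b_k\cdot\partial_{\bm v})\bm a_{\rm cons}\right].
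\eeq
At leading order $\bm b_k=\eta^2\Delta x^k\bm v$. The last term is then $-\eta^2\Delta u^2[2(\bm V\cdot\bm v)\bm n+(\bm V\cdot\bm n)\bm v]$, in agreement with Eq.~\eqref{da}. At that order $\bar{\bm x}-\bm x_{\rm loc}=(\tau-\eta^2\Delta\bm V\cdot\bm x)\bm v$. The integral $\bm\Pi$ cancels in this difference, so the two variables differ by a local shift.

There is no conflict with the calculations of Refs.~\cite{BFT,BFST}. The transformation \eqref{zbar} is local in the twelve variables $z$, but not in the relative variables alone. It uses the simultaneity surfaces of an accelerated frame.

\subsection{Nonlinear orders}
\label{sec:exact}

Suppose now that the full instantaneous equations, dissipation included, are Poincar\'e invariant. For the harmonic rr acceleration this was verified through 4.5PN in Ref.~\cite{BFST}. We then need no expansion in $Z_{\rm rr}$ or in the recoil velocity.

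Let $B_U$ be given by Eq.~\eqref{boost} with the full accelerations. Choose any local vector $\bm G^*=m_1\bm y_1+m_2\bm y_2+O(\eta^2)$, and define $\bm N$ and $\Sigma$ as in Eq.~\eqref{Sigma}. On $\Sigma$ consider the six linear equations
\beq
\label{tangent}
(T_W+B_U)\bm G^*=0\,,\qquad (T_W+B_U)\bm N=Z\bm N
\eeq
for $(\bm W,\bm U)$. Their matrix is the identity at $\eta=0$. They therefore have a unique solution, local at each order. By construction $Z-T_W-B_U$ is tangent to $\Sigma$, and
\beq
\label{exactred}
\frac{d\bar z}{d\bar t}=(Z-T_W-B_U)\bar z
\eeq
is a closed local system for the six relative variables.

Given a solution $\bar z(\bar t)$, transport a Lorentz frame with origin $O$ and axes $\hat e_0,\hat e_i$, where $\hat e_0\cdot\hat e_0=-c^2$, according to
\beq
\label{frame}
\frac{dO}{d\bar t}=\hat e_0+W^i\hat e_i\,,\qquad
\frac{d\hat e_0}{d\bar t}=U^i\hat e_i\,,\qquad
\frac{d\hat e_i}{d\bar t}=\eta^2U^i\hat e_0\,.
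\eeq
We claim that the events $O+\bar y_a^i\hat e_i$ trace out worldlines that solve the original equations, and that all solutions arise in this way.

To prove it, take the solution whose data on the hyperplane of zero time in the initial frame are $\bar z(0)$. Let $z'(\bar t)$ be the data of the same worldlines on the hyperplane of zero time in the frame $\bar t$. In a step $d\bar t$ the old coordinates $(t,\bm y)$ and the new ones $(t',\bm y')$ are related by
\beq
t=t'+(1+\eta^2\bm U\cdot\bm y')\,d\bar t\,,\qquad \bm y=\bm y'+(\bm W+\bm Ut')\,d\bar t\,.
\eeq
By Poincar\'e invariance the accelerations are the same functions $\bm A_a(z')$ in every frame. Setting $t'=0$ and dropping the primes on the data, we find
\bea
d\bm y_a/d\bar t&=&(1+\eta^2\bm U\cdot\bm y_a)\bm v_a-\bm W\,,\nonumber\\
d\bm v_a/d\bar t&=&(1+\eta^2\bm U\cdot\bm y_a)\bm A_a-\bm U+\eta^2(\bm U\cdot\bm v_a)\bm v_a\,.
\eea
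This is Eq.~\eqref{exactred}, with the given functions $\bm U(\bar t)$ and $\bm W(\bar t)$. Uniqueness of solutions gives $z'=\bar z$, which proves the first claim.

Conversely, any solution has a frame in which its initial data lie on $\Sigma$. One starts from the Newtonian cm frame and corrects it order by order, inverting the same matrix as in Eq.~\eqref{tangent}. This proves the second claim.

The accumulated recoil is stored in $\hat e_0$, which does not appear in Eq.~\eqref{exactred}. If the equations are invariant only through a given PN order, the conclusion holds through that order.

\section{Passing to Hamiltonian coordinates}

From now on the Hamiltonian, momenta, forces, Schott terms, $\Phi_E$ and $\Phi_J$ are taken per unit reduced mass. We work at linear order in the rr force, which is sufficient through 4.5PN. The equations of motion for $q^i=(r,\phi)$ and $p_i=(p_r,L)$ are
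\beq
\label{ham}
\dot q^i=\frac{\partial H}{\partial p_i}\,,\qquad \dot p_i=-\frac{\partial H}{\partial q^i}+\cF_i\,.
\eeq
We put $\ell=L^2u^2$ and $p^2=p_r^2+\ell$. Let $\PP$ denote the series in $\eta$ whose coefficients are polynomials in $p_r^2$, $\ell$ and $u$. We assume $H=p^2/2-u+O(\eta^2)\in\PP$.

We call a force \emph{admissible} if $\cF_r\in p_r\PP$, $\cF_\phi\in L\PP$, and
\beq
\label{bal}
\dot r\cF_r+\dot\phi\cF_\phi+\{E_{\rm Schott},H\}=-\Phi_E\,,\qquad \cF_\phi+\{J_{\rm Schott},H\}=-\Phi_J\,,
\eeq
with $E_{\rm Schott}\in p_ru^2\PP$ and $J_{\rm Schott}\in p_rLu^2\PP$. The fluxes are the instantaneous harmonic ones, expressed in the new variables. This is the form used for the instantaneous nonspinning forces in Refs.~\cite{BD,Khalil,BGR}.

The conservative dynamics is related to the harmonic one by a known map
\beq
\label{f}
r_h=f^r(q,p)\in r\PP\,,\qquad \phi_h=f^\phi(q,p)\in\phi+p_rLu\,\PP\,,
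\eeq
with velocities $\{f^i,H\}$, under which $H$ and $L$ are the conservative charges. We write its inverse as $(q,\pi)=\Psi(\bm x,\bm v)$. Only the 2PN truncations of $H$ and $f$ enter the rr terms through 4.5PN, and for ADM and EOB coordinates they have the stated form \cite{BD,BGR}.

\subsection{Transporting the force}
\label{sec:legendre}

Apply $\Psi$ to $\bm x_{\rm loc}$, leaving the tail aside for the moment. The result obeys
\beq
\dot q^i=H_{,p_i}(q,\pi)+\cY^i\,,\qquad \dot\pi_i=-H_{,q^i}(q,\pi)+\cY_i\,,\qquad
(\cY^i,\cY_i)=\bm a_{\rm GII}\cdot\partial_{\bm v}\Psi\,.
\eeq
This is not of the form \eqref{ham}, because of $\cY^i$. We remove that term by a shift of the momenta,
\beq
\label{varpi}
p_i=\pi_i+\varpi_i\,,\qquad H_{,p_ip_j}\varpi_j=\cY^i\,.
\eeq
Then $\dot q^i=H_{,p_i}(q,p)$. Expanding $H_{,q^i}(q,p-\varpi)$ gives Eqs.~\eqref{ham} with the force
\beq
\label{FPsi}
\cF^\Psi_i=\cY_i+\{\varpi_i,H\}+H_{,q^ip_j}\varpi_j\,.
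\eeq
Since $H(q,p)=H(q,\pi)+\dot q^i\varpi_i$ and $L=\pi_\phi+\varpi_\phi$, this force satisfies Eqs.~\eqref{bal} with
\beq
\label{SchottPsi}
E^\Psi_{\rm Schott}=E^h_{\rm Schott}-\dot r\varpi_r-\dot\phi\varpi_\phi\,,\qquad
J^\Psi_{\rm Schott}=J^h_{\rm Schott}-\varpi_\phi\,.
\eeq

The force $\cF^\Psi$ is admissible. Indeed $\bm a_{\rm GII}$ has the form $u^3(\PP\,\dot r\bm n+\PP\,\bm v)$, so $\bm a_{\rm GII}\cdot\partial_{\bm v}$ multiplies $\dot r$ and $L$ by elements of $u^3\PP$. Hence $\cY^r\in u^2\PP$, $\cY^\phi\in p_rLu^4\PP$, $\cY_r\in p_ru^3\PP$ and $\cY_\phi\in Lu^3\PP$. The Hessian in Eq.~\eqref{varpi} is ${\rm diag}(1,u^2)$ at leading order. Its diagonal entries lie in $\PP$ and $u^2\PP$, and its mixed entry in $p_rLu^2\PP$. Thus $\varpi_r\in u^2\PP$ and $\varpi_\phi\in p_rLu^2\PP$, and Eqs.~\eqref{FPsi} and \eqref{SchottPsi} have the required form.

The prescription of BGR, which transforms the two losses and solves for the force, gives instead $\cF_r=\cY_r+H_{,r}\cY^r/\dot r$. This has a pole at $p_r=0$ unless $\cY^r$ vanishes there. That is the origin of the $1/p_r$ terms which they removed by an additional Schott energy. Equation \eqref{FPsi} has no such pole at any order.

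\subsection{Changing the radiation-reaction gauge}
\label{sec:gauge}

Let $\cF$ be any other admissible force. Put $I^A=(E,L)$, with $E=H$, and
\beq
S^E=E_{\rm Schott}-E^\Psi_{\rm Schott}\,,\qquad S^L=J_{\rm Schott}-J^\Psi_{\rm Schott}\,,\qquad \hat S^A=S^A/p_r\,.
\eeq
Solving $H=E$ gives $p_r^2=\cR(E,L,u)=2E+2u-\ell+O(\eta^2)$. We define
\beq
\label{theta}
\theta_A=\int_\infty^rdr\,\frac{\partial^2p_r}{\partial I^A\partial I^B}\,S^B
=\int_\infty^rdr\left[\frac12\cR_{,AB}\hat S^B-\frac{\cR_{,A}\cR_{,B}\hat S^B}{4\cR}\right],
\eeq
where $E$ and $L$ are held fixed in the integration.

The integrand has no pole. To see this, subtract the balance equations of the two forces, eliminate the azimuthal components, and set $p_r=0$. There $\dot r=0$ and $\{S^A,H\}=-H_{,r}\hat S^A$, so that $(\hat S^E-\dot\phi\hat S^L)H_{,r}=0$. The leading term of $H_{,r}$ is the nonzero polynomial $u^2-\ell u$. It follows, order by order, that $\hat S^E-\dot\phi\hat S^L$ vanishes at $p_r=0$, and so is divisible by $p_r^2=\cR$. Finally $\cR_{,B}\hat S^B=\cR_{,E}(\hat S^E-\dot\phi\hat S^L)$.

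The integrands are therefore polynomials in $u$ divisible by $u^2$. They are integrated term by term with $\int_\infty^ru^{n+2}dr=-u^{n+1}/(n+1)$, and $\theta_E$, $\theta_L$ are polynomials which vanish at infinite separation.

Consider now the transformation
\beq
\label{gaugemap}
r'=r+\dot r\,\theta_E\,,\quad
\phi'=\phi+\dot\phi\,\theta_E+\theta_L\,,\quad
p_r'=p_r-H_{,r}\theta_E-\frac{S^E-\dot\phi S^L}{\dot r}\,,\quad
L'=L-S^L\,.
\eeq
It is regular at $p_r=0$. We show that it takes solutions for $\cF^\Psi$ to solutions for $\cF$.

First, it gives $I'^A=I^A-S^A$. By Eqs.~\eqref{bal}, $E'$ and $L'$ then change at the rates prescribed by $\cF$.

Second, where $p_r\neq0$ the equations $\dot q^i=H_{,p_i}$ are equivalent to $dt/dr=\partial p_r/\partial E$ and $d\phi/dr=-\partial p_r/\partial L$. The primed curve reaches the radius $r$ at the time $t'=t-\theta_E$, with angle $\phi+\theta_L$. Equation \eqref{theta} gives
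\beq
\frac{dt'}{dr}=\frac{\partial p_r}{\partial E}-\frac{\partial^2p_r}{\partial E\partial I^B}S^B
=\frac{\partial p_r}{\partial E}\bigg|_{I'}\,,\qquad
\frac{d\phi'}{dr}=-\frac{\partial p_r}{\partial L}+\frac{\partial^2p_r}{\partial L\partial I^B}S^B
=-\frac{\partial p_r}{\partial L}\bigg|_{I'}\,.
\eeq
These four conditions are equivalent to Eqs.~\eqref{ham} for $p_r\ne0$. They extend to $p_r=0$ because all terms are polynomial.

\subsection{The complete map}

We compose the three steps \eqref{retime}, \eqref{varpi} and \eqref{gaugemap}. Each is the identity up to $O(\eta^2)$ or smaller, as is $\Psi$. The tail is therefore unchanged through $O(\eta^9)$ and enters Eqs.~\eqref{ham} as the additional force
\beq
\label{Ftail}
\cF_r^{\rm tail}=\bm n\cdot\bm a_{\rm tail}\,,\qquad \cF_\phi^{\rm tail}=(\bm x\times\bm a_{\rm tail})^z\,.
\eeq
Moving its conservative part into $H$ changes $H$ and $f$ only at $O(\eta^8)$, and does not affect the rr terms below.

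For an admissible force define $\sigma_E=E_{\rm Schott}-E^h_{\rm Schott}$ and $\sigma_J=J_{\rm Schott}-J^h_{\rm Schott}$. By Eq.~\eqref{SchottPsi} the sources in Eq.~\eqref{theta} are
\beq
S^E=\sigma_E+\dot r\varpi_r+\dot\phi\varpi_\phi\,,\qquad S^L=\sigma_J+\varpi_\phi\,.
\eeq
We undo Eqs.~\eqref{gaugemap} and \eqref{varpi}, apply $f$, and shift the time by $\tau$. The terms explicitly containing $\varpi_i$ cancel, and we obtain
\beq
\label{map}
\boxed{\;q_h^i=f^i+(\tau-\theta_E)\{f^i,H\}-\theta_L\frac{\partial f^i}{\partial\phi}
+\frac{\sigma_E-\dot\phi\,\sigma_J}{\dot r}\,\frac{\partial f^i}{\partial p_r}+\sigma_J\frac{\partial f^i}{\partial L}+O(\eta^{10})\,,\;}
\eeq
where $q_h^i=(r_h,\phi_h)$.

\emph{For every admissible force $\cF$, Eq.~\eqref{map} takes the solutions of Hamilton's equations with force $\cF+\cF^{\rm tail}$ onto the solutions of the complete harmonic equation \eqref{eom}.} The recoil integral appears only in $\tau$. It is computed after the Hamiltonian motion has been found.

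The same formula holds at any higher order, linearly in the instantaneous rr force, provided the acceleration \eqref{reduced} and its Schott terms have the polynomial form assumed above. One uses them in place of the GII quantities, and replaces the shift $\tau\bm v$ by $V^k\bm b_k$.

\section{Radiation-reaction force within various coordinate systems}

At leading order the harmonic acceleration gives
\beq
\cY_r=\tfrac85\eta^5\nu\,p_ru^3\left(2p^2+\tfrac83u\right),\qquad
\cY_\phi=-\tfrac85\eta^5\nu\,Lu^3\left(p^2+3u\right).
\eeq
To leading order, $\varpi_r=-(\cY_r\partial_{p_r}+\cY_\phi\partial_L)f^r$ and $\varpi_\phi=-r^2(\cY_r\partial_{p_r}+\cY_\phi\partial_L)f^\phi$. For the force $\cF^\Psi$ one has $S^A=0$, and the map reduces to
\beq
\label{mapPsi}
q_h^i=f^i+\tau\{f^i,H\}-\varpi_j\,\partial f^i/\partial p_j\,.
\eeq

\subsection{ADM}

The conservative map starts at 2PN (Appendix A of Ref.~\cite{BGR}):
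\beq
f^r=r+\eta^4\left[\tfrac58\nu\ell-\tfrac74\nu p_r^2+\left(\tfrac14+3\nu\right)u\right]+O(\eta^6)\,,\qquad
f^\phi=\phi-\tfrac94\eta^4\nu\,p_rLu^2+O(\eta^6)\,.
\eeq
The momentum shift therefore first appears at 4.5PN, where
\beq
\varpi_r=\eta^9\nu^2u^3\left[\tfrac{56}{5}p_r^2\left(p^2+\tfrac43u\right)+2\ell\,(p^2+3u)\right],\qquad
\varpi_\phi=\tfrac{18}{5}\eta^9\nu^2p_rLu^3\left(p^2-\tfrac13u\right).
\eeq
Since $\varpi_r$ does not vanish at $p_r=0$, the unmodified BGR prescription becomes singular at this order in ADM coordinates too. For the regular force \eqref{FPsi} the whole radiative part of the map through 4.5PN is the change of clock,
\beq
r_h=f^r+\tau\,p_r\,,\qquad \phi_h=f^\phi+\tau\,Lu^2\,.
\eeq
Here ``ADM'' refers to the conservative variables. Any other admissible rr gauge is reached through Eq.~\eqref{map}.

\subsection{EOB}

The conservative map starts at 1PN,
\beq
f^r=r+\eta^2r\left[\tfrac12\nu\ell+\tfrac32\nu p_r^2-\left(1+\tfrac12\nu\right)u\right]+O(\eta^4)\,,\qquad
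f^\phi=\phi+\eta^2\nu\,p_rLu+O(\eta^4)\,,
\eeq
and its higher-order terms are listed in Appendix A of Ref.~\cite{BGR}. We find
\bea
\varpi_r&=&-\tfrac85\eta^7\nu^2u^2\left(6p_r^4+5p_r^2\ell-\ell^2+8p_r^2u-3\ell u\right)+O(\eta^9)\,,\nonumber\\
\varpi_\phi&=&-\tfrac85\eta^7\nu^2p_rLu^2\left(p^2-\tfrac13u\right)+O(\eta^9)\,.
\eea
Only these terms are needed in Eq.~\eqref{mapPsi}. For the force $\cF^\Psi$ the map through 4.5PN is thus
\bea
r_h&=&f^r+\tau\,p_r+\tfrac85\eta^9\nu^3p_ru\left(18p_r^4+16p_r^2\ell-2\ell^2+24p_r^2u-\tfrac{28}{3}\ell u\right),\nonumber\\
\phi_h&=&f^\phi+\tau\,Lu^2+\tfrac85\eta^9\nu^3Lu^3\left(7p_r^4+6p_r^2\ell-\ell^2+\tfrac{23}{3}p_r^2u-3\ell u\right).
\eea

For another gauge one uses Eq.~\eqref{theta} with the 2PN radial function \cite{EOB}
\beq
\cR=\frac{1-6\nu\eta^4u^2}{\eta^2A}\left[\frac{(1+\eta^2E+\frac12\nu\eta^4E^2)^2}{A}-1-\eta^2\ell\right],\qquad
A=1-2\eta^2u+2\nu\eta^6u^3\,.
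\eeq
This covers the 2PN-accurate instantaneous forces of Refs.~\cite{BD,Khalil}. They need no recoil correction at 4.5PN.

\subsubsection{Comparison with the 3.5PN map}

At leading order a gauge with IW parameters $(\alpha,\beta)$ has
\beq
\sigma_E=\tfrac85\eta^5\nu\,p_ru^2\left[(1+\alpha)p^2-\beta p_r^2\right],\qquad
\sigma_J=\tfrac85\eta^5\nu(1+\alpha)\,p_rLu^2\,.
\eeq
Equation \eqref{theta} gives $\theta_E=\frac85\eta^5\nu(1+\alpha-\beta)u$ and $\theta_L=\frac{8}{15}\eta^5\nu\beta Lu^3$. This is the 2.5PN map of BGR.

To test the next order, take the BGR force with all eight parameters at their harmonic values. It has $\sigma_J=0$, and $\sigma_E$ is their additional Schott energy, $-\frac85\eta^7\nu^2p_ru^2\ell(\ell+3u)$. This is precisely the part of $-\dot r\varpi_r$ linear in $p_r$. Then
\beq
\hat S^E-\dot\phi\hat S^L=-\tfrac85\eta^7\nu^2u^2p_r^2\left(6p_r^2+5\ell+8u\right),\qquad
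\theta_E=-\tfrac85\eta^7\nu^2u\left(6p_r^2+\tfrac{17}{3}\ell-2u\right).
\eeq
For these parameters the coefficients in Appendix A of Ref.~\cite{BGR} are $(C_1,C_2,C_3,C_4)=\nu(\frac{13}{10},\frac{58}{15},\frac{22}{5},2)$. They give $r_h-f^r=p_r(-\theta_E+\frac{26}{5}\eta^7\nu^2E^2)$. The two radial maps therefore agree up to a constant of integration in $\theta_E$.

Such a constant is an energy-dependent time translation, and we have fixed it by requiring decay at infinity. Adding a multiple of $\eta^7E^2$ to $\theta_E$ shifts the phase of circular orbits at 3.5PN by an arbitrary amount. The next-to-leading phase-matching condition of Ref.~\cite{BGR} thus depends on this convention, and does not by itself restrict the force.

\section{Radiation-reaction corrected orbit}

The ADM or EOB orbit through 4.5PN follows by inverting Eq.~\eqref{map} on the harmonic orbit of Ref.~\cite{orbit}. The part due to $\delta\bm a$ requires no perturbation equations, since it is $\tau\bm v$ by Eq.~\eqref{retime}.

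To display it, let $\chi$ be the Newtonian true anomaly and $e$ the eccentricity. Put $\zeta=1+e\cos\chi=L^2u$, $s=e\sin\chi$, $\varepsilon=e^2-1=2EL^2$ and $\bm\lambda=\bm e_z\times\bm n$. Equation \eqref{fluxes} becomes
\beq
\frac{d\bm\Pi}{d\chi}=\frac{K}{L^8}\left[s\,(7\zeta^4-2\varepsilon\zeta^2)\,\bm n-(38\zeta^5+32\zeta^4+12\varepsilon\zeta^3)\,\bm\lambda\right].
\eeq
The vector $s\bm n+(\zeta-1)\bm\lambda$ is constant. Using $d\zeta/d\chi=-s$, $ds/d\chi=\zeta-1$ and $s^2=\varepsilon+2\zeta-\zeta^2$, one verifies by differentiation that
\beq
\bm\Pi=\bm\Pi_0+\frac{K}{L^8}\left\{P_1\bm n+sP_2\bm\lambda+c_0\chi\left[s\bm n+(\zeta-1)\bm\lambda\right]\right\},
\eeq
where $\bm\Pi_0$ is constant and
\bea
c_0&=&-\tfrac{7}{16}\left(312+456e^2+37e^4\right),\nonumber\\
P_1&=&c_0(1+\zeta)+\frac{5635+2583\varepsilon}{48}(\zeta^2-2\varepsilon)+\frac{1127+291\varepsilon}{48}\zeta^3+\frac{161}{24}\zeta^4+\frac18\zeta^5\,,\nonumber\\
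P_2&=&-\frac{5635+2583\varepsilon}{24}\zeta-\frac{1127+259\varepsilon}{16}\zeta^2-\frac{161}{6}\zeta^3-\frac{61}{8}\zeta^4\,.
\eea
The secular coefficient $c_0$ reproduces Fitchett's recoil \cite{Fitchett}. Equation \eqref{tau} now gives
\beq
\label{tauKepler}
\tau=\frac{8\eta^9\nu^2\Delta^2}{105L^6}\left[6\varepsilon^2\zeta+7\varepsilon\zeta^2+9\varepsilon\zeta^3+\frac{13}{4}\zeta^4-\frac{P_1+c_0\chi s}{\zeta}\right]-\eta^2\Delta\,\bm\Pi_0\cdot\bm x\,.
\eeq
This holds for all eccentricities. For scattering, $\bm\Pi_0$ is fixed by $\bm\Pi=0$ on the incoming asymptote. For bound orbits the Newtonian $\bm\Pi$ is accurate only over times short compared with the precession period. Over longer times one should insert in Eq.~\eqref{tau} a recoil that includes precession, such as the multiscale solution of Ref.~\cite{orbit}.

Section \ref{sec:linear} also gives the next order. The recoil integrals are $O(\eta^7)$, so their products with the rr force, which we neglected, are $O(\eta^{12})$. Through 5.5PN they therefore enter the relative orbit only by way of Eq.~\eqref{xxbar}. From Eq.~\eqref{w}, $D\bm w=\frac12\eta^2\nu\Delta[(v^2-u)\bm v-u\dot r\,\bm n]+O(\eta^4)$. Equation \eqref{b} then yields
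\beq
\label{x55}
\bm x_h=\bar{\bm x}-\eta^2\Delta\,\frac{(\bm\Pi+\bm\Phi_G)\cdot\bm x}{1+\eta^2\nu E}\left\{\left[1-\eta^2\nu(v^2-u)\right]\bm v+\tfrac12\eta^2\nu\,u\dot r\,\bm n\right\}+O(\eta^{12})\,.
\eeq
The fluxes are needed here at relative 1PN order, where they are known \cite{BFT}. We do not determine the 5PN and 5.5PN terms in the equation for $\bar{\bm x}$, but they contain no recoil integral.

\section{Concluding remarks}

We have extended from 3.5PN to 4.5PN the correspondence between the harmonic-coordinate dynamics and its ADM and EOB descriptions. The recoil correction, which appeared to rule out a local force, changes only the time at which the binary passes each point of its relative orbit. The local forces of the balance method are therefore complete at 4.5PN, once the tail is added and their variables are interpreted through Eq.~\eqref{map}. We have written out the map for the transported force $\cF^\Psi$. For the other gauges we have given it as a closed formula, whose evaluation needs only differentiation and the integration of polynomials.

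The decoupling of the recoil follows from Poincar\'e invariance and persists at higher orders. Our all-order statements concern instantaneous equations of motion with that symmetry. They do not supply the unknown higher-order accelerations, and they do not remove tails. From 5PN on the Hamiltonian force also acquires terms quadratic in radiation reaction, which the linear balance equations do not fix. These terms, and the action of the boost on spin variables, are the natural next steps.

\end{document}
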